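\documentclass[12pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sz}{Sz}
\DeclareMathOperator{\St}{St}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Infinitely many primitive groups of diagonal type are synchronising}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that $\Sz(q)\times\Sz(q)$, in its diagonal action, is separating and hence synchronising for every simple Suzuki group $\Sz(q)$. Previously, synchronising groups of diagonal type were known for only two socles, both found with the help of a computer. We also reduce the corresponding question for $\PSL(2,q)$ to one type of configuration, and prove that $\PSL(2,q)\times\PSL(2,q)$ is synchronising for $q=81$ and $q=6561$. The proofs do not use a computer.
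\end{abstract}

\section{Introduction}

A permutation group on a finite set is \emph{synchronising} if, together with any non-bijective map of that set, it generates a semigroup containing a constant map. Such a group is primitive of affine, almost simple or diagonal type \cite{survey}. In the diagonal case, Bray, Cai, Cameron, Spiga and Zhang \cite{Bray} proved that the socle must be $T\times T$ for a nonabelian simple group $T$, and that for these groups synchronising is equivalent to \emph{separating}. Here $T\times T$ acts on $T$ by $t^{(x,y)}=x^{-1}ty$. It is separating unless there are subsets $A,B\subseteq T$ with
\[
|A|,|B|>1,\qquad |A||B|=|T|,\qquad |A\cap xBy|=1\quad\text{for all }x,y\in T.
\]
We call such a pair $(A,B)$ a \emph{witness}.

Bamberg, Giudici, Lansdown and Royle \cite{BGLR} found the first synchronising groups of diagonal type, by showing with computer assistance that there is no witness in $\PSL(2,13)$ or $\PSL(2,17)$. Bamberg, Freedman and Giudici \cite{BFG} later proved that no group of diagonal type has the stronger property of being spreading. To our knowledge no further synchronising socle has been found; see the recent survey \cite[\S7]{Cameron}. We give an infinite family.

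\begin{theorem}\label{main1}
Let $q=2^f$ with $f\ge3$ odd. Then $\Sz(q)\times\Sz(q)$ is separating, and hence synchronising, in its diagonal action on $\Sz(q)$.
\end{theorem}

Both properties pass to overgroups, so the same holds for every primitive group of diagonal type with this socle.

Our method also applies to $\PSL(2,q)$. An exact factorisation of this group provides a witness unless $q\equiv1\pmod4$ and $q\notin\{5,29\}$, and there is also a witness for $q=9$ (see \cite{BGLR}). The problem posed in \cite{BGLR} is to decide the remaining values $q\ge25$. We show that it is enough to consider witnesses with one member inside a Borel subgroup, and we settle two new values.

\begin{theorem}\label{main2}
Let $T=\PSL(2,q)$ with $q\equiv1\pmod4$ and $q\ne9$. Let $UH$ be a Borel subgroup of $T$, where $|U|=q$ and $|H|=(q-1)/2$. If $(A,B)$ is a witness then, after possibly interchanging $A$ and $B$, we have $|A|=(q+1)k$ for a divisor $k$ of $(q-1)/2$, and $(A,UM)$ is a witness for some subset $M\subseteq H$.
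\end{theorem}

\begin{theorem}\label{main3}
For $q=3^4$ and $q=3^8$, the diagonal action of $\PSL(2,q)\times\PSL(2,q)$ is separating, and hence synchronising.
\end{theorem}

We do not solve the problem of \cite{BGLR} in full. The two extreme cases of Theorem \ref{main2} are covered by known results. If $k=1$, then $A$ is sharply transitive on the projective line, and so is a coset of a subgroup by a theorem of Bonisoli and Korchm\'aros \cite{BK} (see also \cite{Eberhard}). If $k=(q-1)/2$, then the preimage of $A$ in $\SL(2,q)$ is sharply transitive on nonzero vectors, which Bamberg and Mattheus \cite{BM} recently proved impossible for $q\ge13$. This leaves the following question.

\begin{problem}
Let $q\equiv1\pmod4$ with $q\ge25$ and $q\ne29$. Can $\PSL(2,q)$ have a witness $(A,UM)$ with $1<|M|<(q-1)/2$?
\end{problem}

As in \cite{BGLR}, we start from Delsarte's design-orthogonality \cite{Delsarte} and its invariance under Galois conjugation. Instead of examining invariant graphs one at a time, we show that a witness induces factorisations of a cyclic two-point stabiliser. We then use two further ideas. The first is a version of Segre's lemma of tangents, which Eberhard \cite{Eberhard} used for sharply transitive subsets of $\mathrm{PGL}(2,q)$. We extend it to sets that are uniformly transitive with any multiplicity, and to the Suzuki groups. The second is reduction modulo a prime, which has been used to exclude sharply transitive sets in \cite{GM,MN,BM}.

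\section{Background}

\subsection{Witnesses}

Let $X\subseteq T$. A \emph{quotient} of $X$ is an element $x'x^{-1}$ with $x,x'\in X$ distinct. For a representation or class function $\rho$, write $\rho(X)=\sum_{x\in X}\rho(x)$. We say that $X$ \emph{annihilates} a representation $\rho$, or its character $\chi$, if the matrix $\rho(X)$ is zero. In that case $\chi(Xg)=0$ for all $g\in T$. Taking $\rho$ to be unitary, we have
\begin{equation}\label{eq:positive}
\sum_{x\in X}\chi(Xx^{-1})=\operatorname{tr}\bigl(\rho(X)\rho(X)^*\bigr)\ge0,
\end{equation}
with equality precisely when $X$ annihilates $\chi$. In particular, the set of characters annihilated by $X$ is closed under Galois conjugation. The next lemma is standard.

\begin{lemma}\label{witness}
Suppose that $|A|,|B|>1$ and $|A||B|=|T|$. Then $(A,B)$ is a witness if and only if no quotient of $A$ is conjugate to a quotient of $B$. In that case, every nontrivial irreducible character of $T$ is annihilated by $A$ or by $B$.
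\end{lemma}

\begin{proof}
The condition on quotients says that $|A\cap xBy|\le1$ for all $x,y$, and the average of $|A\cap xBy|$ is $1$. This proves the first claim. Given a witness and $y\in T$, each element of $T$ is uniquely of the form $ay^{-1}b^{-1}$. So if $\rho$ is nontrivial, irreducible and unitary, then $\rho(A)\rho(y^{-1})\rho(B)^*=\rho(T)=0$. The matrices $\rho(y^{-1})$ span the full matrix algebra, so $\rho(A)=0$ or $\rho(B)=0$.
\end{proof}

\subsection{The groups}

From now on, $q$ is a power of the prime $p$, and one of the following holds:
\begin{itemize}
\item $T=\Sz(q)$ with $q\ge8$, and $n=q^2$, $h=q-1$;
\item $T=\PSL(2,q)$ with $q\equiv1\pmod4$, and $n=q$, $h=(q-1)/2$.
\end{itemize}
The facts in the rest of this section come from \cite{Suzuki} for $\Sz(q)$, and from \cite[Chapter XII]{Dickson} and \cite[\S38]{Dornhoff} for $\PSL(2,q)$.

The group $T$ has order $(n+1)nh$. It is $2$-transitive on a set $\Delta$ of size $n+1$, and only the identity fixes three points. The stabiliser of a point $\infty$ is a Frobenius group $UH$, with kernel $U$ of order $n$ and cyclic complement $H$ of order $h$. There is an involution $w$ inverting $H$ such that every element outside $UH$ lies in $UtwU$ for a unique $t\in H$. No proper subgroup of $T$ is transitive on $\Delta$, unless $T=\PSL(2,q)$ with $q\in\{5,9,29\}$. An element with exactly one, two or no fixed points is called \emph{unipotent}, \emph{split} or a \emph{derangement}, respectively.

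For each $\alpha\in\Delta$ choose $g_\alpha\in T$ mapping $\infty$ to $\alpha$, with $g_\infty=1$. The \emph{multiplier} $\mu(g,\alpha)$ is the image of $g_\alpha gg_{\alpha^g}^{-1}$ under the projection $UH\to H$. It satisfies
\[
\mu(gg',\alpha)=\mu(g,\alpha)\mu(g',\alpha^g).
\]
If $g\ne1$ fixes $\alpha$, then $g$ is unipotent when $\mu(g,\alpha)=1$, and is conjugate to $\mu(g,\alpha)$ otherwise.

For $\PSL(2,q)$, lift the $g_\alpha$ to $\SL(2,q)$, take a vector $v_\infty$ representing $\infty$, and put $v_\alpha=v_\infty g_\alpha$. For $g\in\SL(2,q)$, define $\lambda(g,\alpha)$ by $v_\alpha g=\lambda(g,\alpha)v_{\alpha^g}$. We identify $H$ with the group of nonzero squares in $\mathbb F_q$ so that $\mu=\lambda^2$.

\subsection{Characters}

For a linear character $\theta$ of $H$, let $R_\theta(g)$ be the monomial matrix whose $(\alpha,\alpha^g)$ entry is $\theta(\mu(g,\alpha))$. The representation $R_\theta$ has a real character, and it is irreducible if $\theta^2\ne1$. The character of $R_1$ is the permutation character $1+\St$, where $\St$ is irreducible.

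Let $T=\Sz(q)$, and put $r=\sqrt{2q}$ and $\nu_\pm=q\pm r+1$, so that $\nu_+\nu_-=q^2+1$. The unipotent elements form one class of involutions and two classes of elements of order $4$. There are cyclic subgroups $C_\pm$ of orders $\nu_\pm$, and each derangement is conjugate to exactly four elements of one of them. The irreducible characters other than $1$ and those of the $R_\theta$ with $\theta\ne1$ are listed in Table \ref{tab:Sz}. We put $W=W_1+W_2$ and $\Lambda_\pm=1-\St\pm W$.

\begin{table}[ht]
\centering\small
\begin{tabular}{lcccccc}
\toprule
 & $1$ & order $2$ & order $4$ & split & $C_+$ & $C_-$\\
\midrule
$\St$ & $q^2$ & $0$ & $0$ & $1$ & $-1$ & $-1$\\
$W_1,\ W_2=\overline{W_1}$ & $r(q-1)/2$ & $-r/2$ & $\pm r\sqrt{-1}/2$ & $0$ & $1$ & $-1$\\
$\chi_\varphi$ for $C_+$ & $(q-1)\nu_-$ & $r-1$ & $-1$ & $0$ & $-\sum\varphi(t)$ & $0$\\
$\chi_\varphi$ for $C_-$ & $(q-1)\nu_+$ & $-r-1$ & $-1$ & $0$ & $0$ & $-\sum\varphi(t)$\\
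\bottomrule
\end{tabular}
\medskip
\caption{Characters of $\Sz(q)$. Here $\varphi$ is a nontrivial linear character of $C_\pm$, and the sums run over the four conjugates $t\in C_\pm$ of the given element.}\label{tab:Sz}
\end{table}

Now let $T=\PSL(2,q)$. Each derangement is conjugate to exactly two elements $t,t^{-1}$ of a cyclic subgroup $C$ of order $(q+1)/2$. For each nontrivial linear character $\varphi$ of $C$ there is an irreducible character $\chi_\varphi$ of $T$. Its values on the identity, unipotent elements, split elements and derangements are $q-1$, $-1$, $0$ and $-\varphi(t)-\varphi(t^{-1})$. We put $\Lambda=1-\St$. If $\theta_0$ is the character of $H$ of order $2$, then $R_{\theta_0}$ has two irreducible constituents $\eta_1,\eta_2$. Their difference takes the values $\sqrt q$ and $-\sqrt q$ on the two unipotent classes, and is zero elsewhere.

In all three cases $(C,\Lambda)$, $(C_+,\Lambda_+)$ and $(C_-,\Lambda_-)$, these values give
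\begin{equation}\label{eq:torus}
(\chi_\varphi+\Lambda)(X)=\sum_{1\ne t\in C}n_t(X)\bigl(1-\varphi(t)\bigr),
\end{equation}
where $n_t(X)$ is the number of elements of $X$ conjugate to $t$.

\section{Analysis}

Let $(A,B)$ be a witness. By Lemma \ref{witness}, \emph{we may and shall assume that $A$ annihilates $\St$}. For $X\subseteq T$ and $\alpha,\beta\in\Delta$, we call $X_{\alpha\beta}=\{x\in X:\alpha^x=\beta\}$ a \emph{fibre} of $X$. The multiplier of an element $x$ of this fibre means $\mu(x,\alpha)$. Our assumption says that $R_1(A)$ is a constant matrix, so all fibres of $A$ have the same size $\kappa=|A|/(n+1)$.

\begin{lemma}\label{torus}
Let $(C,\Lambda)$ be one of the pairs in \eqref{eq:torus}, and suppose that $\Lambda(Bb^{-1})<0$ for some $b\in B$. Then $A$ annihilates all the characters $\chi_\varphi$ for $C$, and
\[
n_t(Aa^{-1})=\Lambda(Aa^{-1})/|C|\qquad(a\in A,\ 1\ne t\in C).
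\]
If this number is positive, then no quotient of $B$ is conjugate into $C$.
\end{lemma}

\begin{proof}
The right side of \eqref{eq:torus} has non-negative real part, so $\chi_\varphi(Bb^{-1})\ne0$. Hence $A$ annihilates $\chi_\varphi$. Thus $\sum_{t\ne1}n_t(Aa^{-1})(1-\varphi(t))=\Lambda(Aa^{-1})$ for all $\varphi\ne1$. Multiplying by $\overline{\varphi(t_0)}$ and summing over $\varphi$ gives the formula for $t_0\ne1$. The last claim follows from Lemma \ref{witness}.
\end{proof}

For $x\in X$, $\alpha\in\Delta$ and $t\in H$, define
\[
f^X_{x,\alpha}(t)=|\{x'\in X_{\alpha\alpha^x}:\mu(x',\alpha)=t\,\mu(x,\alpha)\}|,\qquad s_X(x,\alpha)=f^X_{x,\alpha}(1).
\]
Let $u_X(x)$ be the number of unipotent elements in $Xx^{-1}$, so that
\[
\sum_\alpha s_X(x,\alpha)=n+1+u_X(x).
\]
The Fourier coefficient $\hat f^X_{x,\alpha}(\theta)=\sum_tf^X_{x,\alpha}(t)\theta(t)$ is a root of unity times the $(\alpha,\alpha^x)$ entry of $R_\theta(X)$. If $t\ne1$ and $f^X_{x,\alpha}(t)>0$, then $X$ has a quotient conjugate to $t$. So the supports of $f^A_{a,\alpha}$ and $f^B_{b,\gamma}$ meet only in $1$, and Parseval's identity gives
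\begin{equation}\label{eq:parseval}
h\,s_A(a,\alpha)\,s_B(b,\gamma)=\kappa\,|B_{\gamma\gamma^b}|+\sum_{\theta\ne1}\hat f^A_{a,\alpha}(\theta)\overline{\hat f^B_{b,\gamma}(\theta)}.
\end{equation}
We call the witness \emph{uniform} if every $R_\theta$ with $\theta\ne1$ is annihilated by $A$ or by $B$. This is automatic for $\Sz(q)$, since $h$ is then odd.

\begin{proposition}\label{fibres}
For a uniform witness there are positive integers $s,k,m$ with
\[
s\mid n,\qquad km=h,\qquad |A|=(n+1)sk,\qquad |B|=nm/s,
\]
such that the following hold.
\begin{enumerate}[(i)]
\item Each fibre of $A$ has exactly $k$ distinct multipliers, each occurring $s$ times. Each nonempty fibre of $B$ has exactly $m$ distinct multipliers, occurring equally often.
\item Let $b\in B$ and $\tau=n+1+u_B(b)$. Then $Bb^{-1}$ contains exactly $(m-1)\tau/2$ split elements, and $(1-\St)(Bb^{-1})=m(2n/s-\tau)$. The last number is negative if $s>1$.
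\end{enumerate}
\end{proposition}

\begin{proof}
The sum in \eqref{eq:parseval} vanishes. Fixing $(b,\gamma)$, we see that $s_A(a,\alpha)$ is a constant $s$. Hence $\kappa=sk$, where $k$ is the number of distinct multipliers in any fibre of $A$. Now $s_B(b,\gamma)=k|B_{\gamma\gamma^b}|/h$ depends only on the fibre. So $m=h/k$ is the number of distinct multipliers in that fibre, and (i) holds. We have $|B|=|T|/|A|=nm/s$. Since $B$ is a disjoint union of fibres, $m$ divides $|B|$, and so $s\mid n$.

The elements of $Bb^{-1}$ have $\sum_\gamma|B_{\gamma\gamma^b}|=m\tau$ fixed points in total. Of these, $\tau$ come from the identity and the unipotent elements. This gives (ii), because $(1-\St)(g)$ is $2$ minus the number of fixed points of $g$.
\end{proof}

A function of $(\alpha,\beta)\in\Delta\times\Delta$ with values in an abelian group is \emph{decomposable} if it has the form $F(\alpha)F'(\beta)$. Here is our lemma of tangents.

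\begin{lemma}\label{tangents}
The function $(\alpha,\beta)\mapsto\prod_{a\in A_{\alpha\beta}}\mu(a,\alpha)$ is decomposable.
\end{lemma}

\begin{proof}
We first find functions $\lambda$ and $\delta$, with values in an abelian group, such that
\begin{equation}\label{eq:delta}
\delta(\alpha,\gamma)=\lambda(a,\alpha)\lambda(a,\gamma)\,\delta(\alpha^a,\gamma^a)\qquad(a\in A,\ \alpha\ne\gamma).
\end{equation}
For $\PSL(2,q)$, fix a lift of each $a$ to $\SL(2,q)$, let $\lambda$ be as in Section 2, and put $\delta(\alpha,\gamma)=\det(v_\alpha,v_\gamma)$. For $\Sz(q)$, put $\lambda=\mu$ and define $\delta(\alpha,\gamma)\in H$ by $g_\alpha g_\gamma^{-1}\in U\delta(\alpha,\gamma)wU$. Then \eqref{eq:delta} follows from
\[
g_\alpha g_\gamma^{-1}=(g_\alpha ag_{\alpha^a}^{-1})(g_{\alpha^a}g_{\gamma^a}^{-1})(g_\gamma ag_{\gamma^a}^{-1})^{-1}
\]
and the fact that $w$ inverts $H$.

Fix $\alpha$ and $\beta$. Put $\gamma=\beta^{a^{-1}}$ in \eqref{eq:delta}, and take the product over all $a\in A\setminus A_{\alpha\beta}$. In this product, $\gamma$ runs $\kappa$ times over $\Delta\setminus\{\alpha\}$, and $\alpha^a$ runs $\kappa$ times over $\Delta\setminus\{\beta\}$. Therefore
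\[
\prod_{a\in A_{\alpha\beta}}\lambda(a,\alpha)^2=
\frac{\prod_{a\in A}\lambda(a,\alpha)}{\prod_{\gamma\ne\alpha}\delta(\alpha,\gamma)^\kappa}\cdot
\prod_{a\in A}\lambda(a,\beta^{a^{-1}})\prod_{\gamma\ne\beta}\delta(\gamma,\beta)^\kappa,
\]
which is decomposable. For $\PSL(2,q)$ we have $\lambda^2=\mu$, and we can rescale the two factors by constants so that they take values in $H$. For $\Sz(q)$, squaring is an automorphism of $H$.
\end{proof}

\begin{lemma}\label{rigid}
Suppose that $q\notin\{5,9,29\}$, and let $\theta\ne1$ be a linear character of $H$. There are no functions $F,F'\colon\Delta\to\mathbb C^*$ such that $\theta(\mu(a,\alpha))=F(\alpha)F'(\alpha^a)$ for all $a\in A$ and $\alpha\in\Delta$.
\end{lemma}

\begin{proof}
Given such functions, consider the subgroup
\[
L=\{g\in T:\theta(\mu(g,\alpha))=F(\alpha)/F(\alpha^g)\text{ for all }\alpha\}.
\]
If $g=a'a^{-1}$ is a quotient of $A$, then $\mu(a',\alpha)=\mu(g,\alpha)\mu(a,\alpha^g)$, so $g\in L$. As every fibre of $A$ is nonempty, $L$ is transitive, and hence $L=T$. Taking $g\in H$ and $\alpha=\infty$ now gives $\theta=1$, a contradiction.
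\end{proof}

\begin{corollary}\label{knotone}
If $q\notin\{5,9,29\}$, then every uniform witness has $k>1$.
\end{corollary}

\begin{proof}
If $k=1$, then the product in Lemma \ref{tangents} is $\mu(a,\alpha)^s$ for any $a\in A_{\alpha\beta}$. Take $\theta\ne1$. Since $s$ is coprime to $h$, the character $\theta^s$ is nontrivial, and it contradicts Lemma \ref{rigid}.
\end{proof}

\section{The Suzuki groups}

Let $(A,B)$ be a witness in $T=\Sz(q)$, with parameters $s,k,m$ as in Proposition \ref{fibres}. Thus $s$ is a power of $2$, the integers $k$ and $m$ are odd, and $k>1$.

\begin{lemma}\label{seven}
We have $s>1$.
\end{lemma}

\begin{proof}
Let $\theta\ne1$, and reduce $R_\theta$ modulo a prime above $2$. Its character is real and has odd degree $q^2+1$, so the reduction has a self-dual composition factor of odd dimension. Fong's lemma \cite{Fong} states that a nontrivial self-dual irreducible module over an algebraically closed field of characteristic $2$ has even dimension. So this factor is trivial. Consequently, any set annihilating $R_\theta$ has even size.

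If $s=1$, then $|A|=(q^2+1)k$ is odd, so $B$ annihilates $R_\theta$ for every $\theta\ne1$. Then each function $f^B_{b,\gamma}$ is constant on $H$. Hence $m=h$ and $k=1$, a contradiction.
\end{proof}

Fix $a\in A$, and suppose that $Aa^{-1}$ contains $i$ involutions and $j$ elements of order $4$. Then $i+j=u_A(a)=(q^2+1)(s-1)$. Put
\[
y=(q^2+1)s-2q^2>0,\qquad z=r(q-1-i).
\]
From Table \ref{tab:Sz} we read off
\[
\Lambda_\pm(Aa^{-1})=y\pm z+\sum_{1\ne t\in C_\pm}n_t(Aa^{-1}).
\]
Also $\Lambda_\pm(Aa^{-1})=|A|\pm W(Aa^{-1})$, as $A$ annihilates $\St$. So whenever Lemma \ref{torus} applies to $C_\pm$, we have
\begin{equation}\label{eq:yz}
n_t(Aa^{-1})=y\pm z=\frac{|A|\pm W(Aa^{-1})}{\nu_\pm}\qquad(1\ne t\in C_\pm).
\end{equation}
By Proposition \ref{fibres}(ii), $(1-\St)(Bb^{-1})<0$ for all $b\in B$. By \eqref{eq:positive}, $W(Bb^{-1})\ge0$ for some $b$. Therefore Lemma \ref{torus} always applies to $C_-$.

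\begin{lemma}\label{notB}
The set $B$ does not annihilate $W$.
\end{lemma}

\begin{proof}
Suppose that it does. Then Lemma \ref{torus} applies to $C_+$ as well, and \eqref{eq:yz} gives $\nu_+(y+z)+\nu_-(y-z)=2|A|$. Using $r^2=2q$, this becomes
\begin{equation}\label{eq:iB}
2qi=(q^2+1)\bigl(s(q+1-k)-2q\bigr).
\end{equation}
In particular, $q^2+1$ divides $i$. If $i>0$, then $z<0$ and so $y-z>0$. In this case no quotient of $B$ is an involution or is conjugate into $C_-$. But $W$ is non-negative on all other classes, so $W(Bb^{-1})\ge W(1)>0$, a contradiction.

Hence $i=0$, and \eqref{eq:iB} gives $k=q+1-2q/s$. As $k>1$, we have $s\ge4$, and so $k>(q-1)/2$. Therefore $k=q-1$, $s=q$ and $|A|=|T|/q$. Since $k=h$, the set $A$ annihilates every $R_\theta$ with $\theta\ne1$. It also annihilates $\St$ and all the $\chi_\varphi$. By Fourier inversion, $\psi=1_A-1/q$ is a linear combination of matrix coefficients of $W_1$ and $W_2$. So $\psi^3$ is a linear combination of matrix coefficients of a representation with character $W^3$.

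The group $T$ has $|T|/q^2$ involutions, and $|T|(\nu_\pm-1)/(4\nu_\pm)$ nonidentity elements conjugate into $C_\pm$. Thus
\begin{align*}
\langle W^3,1\rangle&=\frac{r^3(q-1)^2}{q^2(q^2+1)}-\frac{r^3}{q^2}+2\Bigl(1-\frac1{\nu_+}\Bigr)-2\Bigl(1-\frac1{\nu_-}\Bigr)\\
&=-\frac{4r}{q^2+1}+\frac{4r}{q^2+1}=0.
\end{align*}
It follows that $\psi^3$ has mean zero on $T$. However, its mean is $\frac1q(1-\frac1q)(1-\frac2q)\ne0$.
\end{proof}

\begin{lemma}\label{notA}
The set $A$ does not annihilate $W$.
\end{lemma}

\begin{proof}
Suppose that it does. Then \eqref{eq:yz} gives $y-z=\nu_+sk>0$, so no quotient of $B$ is conjugate into $C_-$. Since $2q^2+r(q-1)=r(r-1)\nu_+$, this equation can be written as
\begin{equation}\label{eq:iA}
ri=\nu_+\bigl(r(r-1)+s(k-\nu_-)\bigr).
\end{equation}
We also have $(W_1-W_2)(Aa^{-1})=0$, so the two classes of elements of order $4$ occur equally often in $Aa^{-1}$. Hence $j$ is even. As $i+j$ is odd, $i$ is odd, and \eqref{eq:iA} yields
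\begin{equation}\label{eq:div}
2r\mid s(k-\nu_-).
\end{equation}

If $j=0$, then $i=\nu_+\nu_-(s-1)$. Since $k-\nu_-\le r-2$ and $s\ge2$, equation \eqref{eq:iA} would then give
\[
r\nu_-(s-1)<r(r-1)+rs\le r(r+1)(s-1),
\]
whereas $\nu_-\ge r+1$. So $j>0$. Thus $A$ has quotients in all three unipotent classes, and $B$ has no unipotent quotient. Proposition \ref{fibres}(ii) now gives $(m-1)(q^2+1)/2<|B|=q^2m/s$. As $m$ is odd, either $s=2$ or $m=1$.

Suppose that $s=2$. By \eqref{eq:div}, $k\equiv\nu_-\equiv1\pmod r$. Since $km=q-1$, we get $m\equiv-1\pmod r$. But $k>1$, so $km\ge(r+1)(r-1)=2q-1$, a contradiction.

Suppose that $m=1$. Then $k-\nu_-=r-2$ is twice an odd number, so $r\mid s$ by \eqref{eq:div}, and $|B|\le q^2/r$. The set $B$ has no split quotient, so all its quotients are conjugate into $C_+$. The set $A$ annihilates $\St$, $W_1$, $W_2$, the $R_\theta$ with $\theta\ne1$, and the $\chi_\varphi$ for $C_-$. As $A\ne T$, it cannot also annihilate all the $\chi_\varphi$ for $C_+$. So $B$ annihilates one of these, and for $b\in B$ we obtain
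\[
0=\chi_\varphi(Bb^{-1})>(q-1)\nu_--4q^2/r.
\]
This is false for $q\ge32$, where $(q-1)\nu_->q^2/2\ge4q^2/r$. If $q=8$, then $|C_+|=13$. The three characters $\chi_\varphi$ for $C_+$ are then Galois conjugate, so $B$ annihilates their sum. But this sum is positive on every element of $C_+$, and hence on every element of $Bb^{-1}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Suppose that $(A,B)$ is a witness. One of $A$ and $B$ annihilates $W_1$, and hence also its complex conjugate $W_2$. This contradicts Lemma \ref{notB} or Lemma \ref{notA}.
\end{proof}

\section{The groups $\PSL(2,q)$}

Let $(A,B)$ be a witness in $T=\PSL(2,q)$, where $q\equiv1\pmod4$ and $q\ne9$. We first deal with the reducible representation $R_{\theta_0}$.

\begin{lemma}\label{uniform}
The witness is uniform.
\end{lemma}

\begin{proof}
Suppose not. We may label $\eta_1,\eta_2$ so that $A$ annihilates only $\eta_1$ and $B$ annihilates only $\eta_2$. Put $Q=\sqrt q$. By \eqref{eq:positive}, $A$ has a quotient on which $\eta_2-\eta_1=Q$, and $B$ has one on which $\eta_1-\eta_2=Q$. So the unipotent quotients of $A$ lie in one class and those of $B$ lie in the other.

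Write $e_X(x,\alpha)=\hat f^X_{x,\alpha}(\theta_0)\in\mathbb Z$ and $\kappa_B(b,\gamma)=|B_{\gamma\gamma^b}|$. Taking the trace of $R_{\theta_0}(Xx^{-1})$ gives
\begin{equation}\label{eq:esum}
\sum_\alpha e_X(x,\alpha)=Q\,u_X(x)\qquad(X=A,B).
\end{equation}
In particular $Q$ is an integer. Suppressing the arguments, \eqref{eq:parseval} reads
\begin{equation}\label{eq:local}
hs_As_B=\kappa\kappa_B+e_Ae_B.
\end{equation}
Divide each fibre into two \emph{parts}, one possibly empty, according to the value of $\theta_0$ on the multiplier. Then $e_X(x,\alpha)$ is the size of the part containing $x$ minus the size of the other part. So if $e_X$ is always positive, then it always equals the size of the fibre.

\smallskip
\noindent\textbf{Case 1: $s_A$ is a constant $s$.}
Here $s\ge2$, as $A$ has a unipotent quotient. Since $e_B$ is not identically zero, \eqref{eq:local} shows that $e_A$ is constant, and \eqref{eq:esum} gives $e_A=Q(s-1)>0$. So $Q(s-1)=\kappa=sk$, where $k$ is the number of distinct multipliers in a fibre of $A$.

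Put $m=h/(2k)$. By \eqref{eq:local}, the part containing $b$ has size $(\kappa_B+e_B)/2=ms_B$. Hence $s_B$ is constant on that part, and $m$ is the number of distinct multipliers in it. Thus $k$ divides $h$ and is coprime to $p$. The equation $Q(s-1)=sk$ now forces $s=Q$ and $k=Q-1$. So $|B|=Q(Q+1)/2$ and $m=(Q+1)/4$, and $m\ge2$ because $q\ne9$.

Fix $b\in B$, and put $u=u_B(b)$ and $D=\sum_\gamma\kappa_B(b,\gamma)$. Counting fixed points of the elements of $Bb^{-1}$ gives
\[
m(q+1+u)\le D\le q+1+2(|B|-1)=2q+Q-1,
\]
so $u<Q/2$. But then \eqref{eq:esum} gives $D=2m(q+1+u)-Qu>7q/2$, a contradiction.

\smallskip
\noindent\textbf{Case 2: $s_A$ is not constant.}
Subtracting two instances of \eqref{eq:local} with different values of $s_A$ shows that $e_B=ms_B$ for a nonzero constant $m$. By \eqref{eq:esum}, $m>0$. So $\kappa_B=e_B=ms_B$, and $m$ is the number of distinct multipliers in each nonempty fibre of $B$.

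Put $k=h/(2m)$. By \eqref{eq:local}, the part containing $a$ has size $ks_A$. As in Case 1, $s_A$ is constant on that part and $k$ is an integer. Hence $\kappa=k\sigma$ for an integer $\sigma$, and $e_A=k(2s_A-\sigma)$. Since $m$ divides $|B|=2mq/\sigma$, we have $\sigma\mid2q$. With $d=Q-m$ and $d'=2k-Q$, equation \eqref{eq:esum} becomes
\begin{equation}\label{eq:dd}
d\,u_B=m(q+1),\qquad d'u_A=k(\sigma-2)(q+1).
\end{equation}
We have $\sigma\ne1$ because $s_A$ is not constant. Also $\sigma\ne2$, because $d'$ is odd and $u_A$ is not identically zero. Moreover $d$ is positive and coprime to $m$, so $d$ divides $q+1$, and hence $d\mid m^2+1$. If $m=1$ then $Q\le3$, which is excluded. So $m\ge2$.

The number of split elements in $Bb^{-1}$ is
\[
\tfrac12(m-1)(q+1+u_B)=\frac{(m-1)(q+1)Q}{2d},
\]
and this is less than $|B|=2mq/\sigma$. Therefore
\[
\sigma<\frac{4m}{m-1}\cdot\frac d{d+m}\le\frac{4m(m^2+1)}{m^3-1}.
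\]
The right side is less than $6$ for $m=2$, and less than $5$ for $m\ge3$. If $m=2$, then $d\mid5$ forces $Q=7$, so $5\nmid2q$. Since also $4\nmid2q$, we conclude that $\sigma=3$ and $p=3$.

The two parts of a fibre of $A$ now have sizes $k$ and $2k$, or $0$ and $3k$. So the mean of $s_A$ on a fibre is $5/3$ or $3$. By \eqref{eq:dd}, its overall mean is $1+k/d'$. Thus $2/3\le k/d'\le2$. From $4mk=Q^2-1$ we get $2md'=d^2-m^2-1$. Hence $c=2d'/d$ is a positive integer, and
\[
cmd=d^2-m^2-1,\qquad \frac k{d'}=\frac12+\frac{1+m/d}{c}.
\]
As $m\equiv-d\pmod3$, the first equation gives $c\equiv1\pmod3$. Also $c\ne4$, because $d'$ is odd. If $c=1$, then $k/d'\le2$ gives $m\le d/2$, so $1=d^2-md-m^2\ge d^2/4\ge m^2$, which is impossible. If $c\ge7$, then $m/d<1/7$, so $k/d'<\frac12+\frac8{49}<\frac23$, which is also impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Lemma \ref{uniform}, we may use the parameters $s,k,m$ of Proposition \ref{fibres}. We claim that $s=1$. Otherwise $A$ has a unipotent quotient. One of $A$ and $B$ annihilates both $\eta_1$ and $\eta_2$, and that set has quotients in both unipotent classes or in neither. In either case $B$ has no unipotent quotient. By Proposition \ref{fibres}(ii), Lemma \ref{torus} applies. Since $\Lambda(Aa^{-1})=|A|>0$, no quotient of $B$ is a derangement. So all quotients of $B$ are split, and
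\[
qm/s-1=|B|-1=(m-1)(q+1)/2.
\]
As $|B|>1$, this gives $m\ge2$ and $s<4$. Since $s\mid q$, we have $s=3$, and then $q(3-m)=3(m+1)$. This forces $q=9$, and the claim follows.

Thus $|A|=(q+1)k$, and $A$ has no unipotent quotient. Let $M$ be the set of multipliers of a nonempty fibre of $B$. Then $|UM|=qm=|B|$, and each quotient of $UM$ is unipotent or conjugate to a quotient of $B$. By Lemma \ref{witness}, $(A,UM)$ is a witness.
\end{proof}

We now know that $s=1$. Fix a generator $\xi$ of $H$. For a fibre of $A$, let $K(x)=\sum x^i$, where the sum is over those $0\le i<h$ for which $\xi^i$ is a multiplier. Thus $K(1)=k$. Let $\Phi_o$ denote the $o$th cyclotomic polynomial. If $A$ annihilates $R_\theta$ with $\theta$ of order $o$, then $\Phi_o$ divides $K$ for every fibre.

\begin{lemma}\label{modp}
Let $y$ be a positive integer whose base $p$ digits are all $0$ or $1$, and suppose that $j=(2p-2)y$ is less than $q$. If $\theta$ has order $o=(q-1)/\gcd(j,q-1)$, then $A$ does not annihilate $R_\theta$.
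\end{lemma}

\begin{proof}
Let $V_i$ be the $\mathbb F_q\SL(2,q)$-module of binary forms of degree $i$. Its Brauer character is $S_i(\zeta)=\zeta^i+\zeta^{i-2}+\dots+\zeta^{-i}$, where $\zeta$ lifts an eigenvalue. For $i\ge0$ and $0\le l\le p-2$, we have the identity
\[
S_{pi+l}(\zeta)=S_i(\zeta^p)S_l(\zeta)+S_{i-1}(\zeta^p)S_{p-2-l}(\zeta),\qquad\text{where }S_{-1}=0.
\]
Taking $l=0$ and $l=p-2$ shows that if $V_i$ has a trivial composition factor, then so do $V_{pi}$ and $V_{pi+2p-2}$. By induction on the number of digits of $y$, the module $V_j$ has a trivial composition factor.

Suppose that $A$ annihilates $R_\theta$, and lift each element of $A$ to $\SL(2,q)$. The element $\xi^{j/2}\in\mathbb F_q$ has order $o$, so
\[
\sum_{a\in A_{\alpha\beta}}\lambda(a,\alpha)^j=K(\xi^{j/2})=0
\]
for every fibre. Hence, for each $F\in V_j$, the form $v\mapsto\sum_{a\in A}F(va)$ vanishes at all $q+1$ points of the projective line. As $j<q$, this form is zero. So the sum of the elements of $A$ acts as zero on $V_j$, and hence on its trivial composition factor. Thus $p$ divides $|A|=(q+1)k$, which is false.
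\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Let $(A,B)$ be a witness. Let $I$ be the set of prime powers $o>1$ dividing $h$ such that $A$ annihilates $R_\theta$ for $\theta$ of order $o$, and put $\Pi=\prod_{o\in I}\Phi_o$. We use the cyclotomic counting argument of Coven and Meyerowitz \cite{CM}. Since $\Pi$ divides $K$, the integer $\Pi(1)$ divides $k$. By uniformity, the same reasoning applies to a nonempty fibre of $B$, and shows that the product of the $\Phi_o(1)$ over the remaining prime powers $o\mid h$ divides $m$. This product is $h/\Pi(1)$, and $h=km$. Therefore $\Pi(1)=k$.

If $q=81$, then $h=2^3\cdot5$. Lemma \ref{modp}, with $y=(101)_3$ and $y=(11)_3$, shows that $2,5\notin I$. If $q=6561$, then $h=2^4\cdot5\cdot41$. Taking $y=(1010101)_3$, $(110011)_3$ and $(1111)_3$ shows that $2,5,41\notin I$. In both cases $I\subseteq\{4,8,16\}$. So $\Pi$ is a polynomial in $x^2$, and $2k$ divides $h$.

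For the fibre $A_{\alpha\beta}$, write $K=\Pi L$, where $L\in\mathbb Z[x]$ and $L(1)=1$. The even and odd parts of $K$ have non-negative coefficients and are both divisible by $\Pi$. Their values at $1$ are therefore multiples of $k$ with sum $k$, so one of the two parts is zero. Thus all exponents in $K$, and in $L$, have the same parity $\varepsilon\in\{0,1\}$. It follows that $\theta_0(\mu(a,\alpha))=(-1)^\varepsilon$ for all $a\in A_{\alpha\beta}$, and that
\[
K'(1)=\Pi'(1)+kL'(1)\equiv\Pi'(1)+k\varepsilon\pmod{2k}.
\]
The product of the multipliers of the fibre is $\xi^{K'(1)}$. Applying a character of $H$ of order $2k$ to this product gives $(-1)^\varepsilon$ times a constant independent of the fibre. So by Lemma \ref{tangents}, $(-1)^\varepsilon$ is a decomposable function of $(\alpha,\beta)$. This contradicts Lemma \ref{rigid} with $\theta=\theta_0$.
\end{proof}

\end{document}
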